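\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\tdeg}{\operatorname{arith-deg}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\begin{document}

\title{The Optimal Exponent in the Algebraic B\'ezout Theorem}
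\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

By B\'ezout's theorem, the degrees of the components of an intersection of varieties add up to at most the product of the degrees of the varieties. The algebraic B\'ezout problem asks for a version of this inequality that sees the ideal of the intersection and not only its zero set.

Let $I_1,\dots,I_m$ be ideals in $K[x_1,\dots,x_n]$ and set
$$
J=(I_1,\dots,I_m),\qquad D=\prod_i\tdeg I_i .
$$
(The arithmetic degree is recalled in (\ref{red.say}). For an unmixed ideal it is the usual degree.) The problem is to find prime ideals $P_j\supset J$ and natural numbers $a_j$ such that
$$
\prod_jP_j^{a_j}\subset J\qtq{and}\sum_ja_j\deg P_j\ \mbox{ is as small as possible.}
$$
We call $\sum_j a_j\deg P_j$ the {\it weight} of the product. The following results are known.

\begin{description}
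\item[Hypersurfaces] If the $I_i$ are principal, of degree at least 3, then weight $D$ suffices. This was proved by Brownawell \cite{Bro98}, building on \cite{Kol88}. Li, Meng, Su and Zhu \cite{LMSZ26} recently proved the corresponding bound for ample divisors on any projective Cohen--Macaulay scheme, settling a question from \cite{EL99}.

\item[Arbitrary ideals] Koll\'ar \cite[1.1, 6.1]{Kol99} proved that one can achieve $\sum_j a_j\leq nD$. The degrees of the $P_j$ do not appear in this bound, and for the weight his proof gives $nD^2$. He also showed that weight $D$ is not enough \cite[1.4]{Kol99}, by an example in which $2D$ is, and he left the true shape of the bound open.
\end{description}

The aim of this paper is to determine the order of growth of the weight for arbitrary ideals. It is governed by the dimension of the intersection, and does not depend on $n$ or $m$.

\begin{thm}[Algebraic B\'ezout theorem]\label{main.thm}
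For every $d\geq 0$ there is a constant $C_d$ with the following property. Let $K$ be an algebraically closed field and $I_1,\dots,I_m\subset K[x_1,\dots,x_n]$ ideals whose common zero set has dimension at most $d$. Then there are prime ideals $P_j\supset J$ and natural numbers $a_j$ such that
\begin{enumerate}
\item $\prod_jP_j^{a_j}\subset J$, and
\item $\sum_ja_j\deg P_j\leq C_d\cdot D^{2-\frac1{d+1}}$.
\end{enumerate}
The exponent $2-\frac1{d+1}$ is best possible for every $d$ and every $K$.
\end{thm}

More precisely, the weight can be traded against the sum of the exponents. The next theorem contains (\ref{main.thm}) as the case $k=D^{1/(d+1)}$. For $k=1$ it gives Koll\'ar's theorem with $C_d$ in place of $n$; see also (\ref{byproduct.rem}).

\begin{thm}\label{trade.thm}
With the assumptions of (\ref{main.thm}), for every real number $k\geq 1$ there are prime ideals $P_j\supset J$ and natural numbers $a_j$ such that
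\begin{enumerate}
\item $\prod_jP_j^{a_j}\subset J$,
\item $\sum_ja_j\leq C_d\cdot Dk^d$, and
\item $\sum_ja_j\deg P_j\leq C_d\cdot(D^2/k+Dk^d)$.
\end{enumerate}
\end{thm}

This is sharp, up to constants, in the whole range $1\leq k\leq D^{1/(d+1)}$. It is sharp already for a hyperplane section of an irreducible variety.

\begin{thm}[Optimality]\label{lower.thm}
Let $K$ be algebraically closed, and let $d,k\geq1$ and $\mu\geq 2(d+2)(k+d)$ be integers. There are an irreducible variety $X\subset\A^{d+3}$ of degree at most $2\mu(k+d)$ and a hyperplane $H$ with $\dim X\cap H=d$ such that the following holds for $J=(I(X),I(H))$. If the $P_j\supset J$ are prime and $\prod_jP_j^{a_j}\subset J$, then
$$
\sum_ja_j\geq\frac{\mu k^{d+1}}2\qtq{or}
\sum_ja_j\deg P_j\geq\frac{\mu^2k}{64\,d(d+1)(d+2)}.
$$
\end{thm}

With $D=2\mu(k+d)$ the two lower bounds have orders $Dk^d$ and $D^2/k$. In particular, if $d\geq1$, a bound for $\sum a_j$ that is linear in $D$ forces the weight to be quadratic in $D$.

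\medskip

The examples explain the exponent. In them $X\cap H$ has $k^{d+1}$ points at which an element of $\sqrt J$ is nilpotent of order at least $\mu\approx D/k$. One can raise the ideal of $X\cap H$ to the power $\mu$, which costs about $D^2/k$. Or one can raise the ideal of every point to the power $\mu$, which costs about $Dk^d$.

The proof of the upper bound follows this dichotomy. We start from the intersection cycle of \cite{Kol99}. After an integral extension of the polynomial ring its Chow equations split into linear factors, one for each sheet of the cycle over a linear projection. In positive characteristic the product of the ideals of the sheets lies in the extension of $J$. Near a given point we pay for the $D/k$ closest sheets with the primes of the cycle itself. The $a$th closest sheet matters only where $a$ sheets cluster, and such clusters are confined to subvarieties of total weight about $(D/a)^{d+1}$.

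Section 2 contains reductions and conventions. The ideal of sheets is studied in section 3. Section 4 is about generic polynomial maps and section 5 about clusters. The upper bounds are proved in section 6 and the examples are constructed in section 7.

\medskip

Some questions remain. No attempt is made to optimize $C_d$. Unlike \cite{Kol99}, we assume that $K$ is algebraically closed. The bounds are optimal as functions of the product $D$, but the case of hypersurfaces shows that special ideals can do better. Finally, we do not decide Koll\'ar's question whether the whole ideal of Chow equations of the intersection cycle is contained in $J$.

\section{Reductions and conventions}

Throughout, $K$ is algebraically closed and varieties are reduced and irreducible. The symbol $C_d$ denotes various constants that depend only on $d$; we take them to be increasing in $d$. The weight of a product of primes $\fP$, given with its factorization, is denoted by $\wt\fP$. The empty product is the unit ideal.

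\begin{say}[Reduction to a linear section]\label{red.say}
For an ideal $I\subset R=K[x_1,\dots,x_n]$ and an associated prime $Q$ of $I$, let $e_Q$ be the length of the largest finite length submodule of $(R/I)_Q$. Then $\tdeg I=\sum_Qe_Q\deg Q$, and $\prod_QQ^{e_Q}\subset I$; see \cite[Sec.~2]{Kol99}.

Since $(\fa,\fc)(\fb,\fc)\subset(\fa\fb,\fc)$, the ideal $(I_1,\dots,I_m)$ contains the product of all the ideals $(Q_1,\dots,Q_m)$, where $Q_i$ runs through the associated primes of $I_i$, repeated $e_{Q_i}$ times. Each of these ideals contains $(I_1,\dots,I_m)$, and the numbers $\prod_i\deg Q_i$ add up to $D$. The bounds in (\ref{trade.thm}) are superadditive in $D$. So it is enough to prove (\ref{trade.thm}) when every $I_i$ is the ideal of a variety $X_i$.

In this case $X=X_1\times\cdots\times X_m$ is a variety of degree $D$. Choose linear coordinates $(x,\ell)$ on $\A^{nm}=\A^n\times\A^r$ such that $x$ is the first projection and $(\ell_1=\dots=\ell_r=0)$ is the diagonal. Then $J$ equals
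$$
J_X:=\{f(x,0):f\in I(X)\}\subset R.
$$
\end{say}

\begin{say}[Change of field]\label{field.say}
The ideal of a variety of bounded degree in $\A^n$ has generators of bounded degree, independently of the field. For ideals with generators of bounded degree, primality and containment are first order conditions on the coefficients \cite{DS84}. So are the dimension and the degree of a variety. Thus, once all numerical data are fixed, (\ref{trade.thm}) for prime ideals and (\ref{lower.thm}) are first order sentences about $K$.

By the Lefschetz principle, we may therefore assume that $K$ has infinite transcendence degree over its prime field. It is also enough to treat positive characteristic, provided that the constants do not depend on it. {\it From now on $K$ has infinite transcendence degree over ${\mathbb F}_p$.}
\end{say}

\begin{say}[Generic coefficients]\label{gen.say}
A collection of polynomials is called {\it generic} over a subfield $K_0\subset K$ if its coefficients $t_1,\dots,t_M$ are algebraically independent over $K_0$. We repeatedly use the following remark. If $L\supset K_0$ has transcendence degree at most $\tau$ over $K_0$, then $\trdeg_LL(t_1,\dots,t_M)\geq M-\tau$.
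\end{say}

\begin{notation}\label{val.not}
A {\it valued field} is an algebraically closed field $F\supset K$ with a valuation $|\ |$ of any rank, written multiplicatively and trivial on $K$. Its valuation ring is denoted by $\OO$. For a vector $z$ set $|z|=\max|z_i|$. For an ideal $\fh\subset K[z_1,\dots,z_N]$ and $z\in\OO^N$ set $|\fh(z)|=\max_{h\in\fh}|h(z)|$. Note that
$$
|h(z)-h(z')|\leq|z-z'|\qtq{for}h\in K[z_1,\dots,z_N],\ z,z'\in\OO^N.
$$
A {\it radius} is an element $r\in|F|$ with $0<r\leq1$. The Gauss norm
$$
\|g\|_{z,r}=\max_{|c|\leq r}|g(z+c)|=\max_\gamma|\partial^{[\gamma]}g(z)|\,r^{\gamma_1+\dots+\gamma_N}
$$
is multiplicative in $g$. Here $\partial^{[\gamma]}g(z)$ denotes the coefficient of $c^\gamma$ in $g(z+c)$.
\end{notation}

\section{The ideal of sheets}

All cycles are effective, and they may have components of different dimensions. The $e$-dimensional part of $Z$ is denoted by $Z^e$.

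\begin{defn}\cite[Sec.~2]{Kol99}\label{cap.def}
Let $H\subset\A^n$ be a hyperplane and $Z$ a variety. Set $Z\sqcap H=Z$ if $Z\subset H$. Otherwise let $Z\sqcap H$ be the cycle of the Cartier divisor $H|_Z$. Extend this to cycles by linearity. The operation does not increase degrees. For a variety $X\subset\A^n\times\A^r$ set
$$
W_X=X\sqcap(\ell_1=0)\sqcap\cdots\sqcap(\ell_r=0).
$$
This is a cycle in $\A^n$ of degree at most $\deg X$, supported in $V(J_X)$.
\end{defn}

\begin{say}[Chow forms]\label{chow.say}
Let $Z$ be a cycle in $\A^n$ of pure dimension $e$ and degree $\delta$. We view the Chow form $\Ch_Z(v_0,\dots,v_e)$ of its projective closure as a function of $e+1$ affine linear functions. We use the following standard properties; see for instance \cite[Sec.~1]{DKS13}.
\begin{enumerate}
\item $\Ch_Z$ is multiplicative in $Z$. It depends only on the restrictions of the $v_i$ to any affine subspace containing $Z$, and $\Ch_Z(\gamma v)=(\det\gamma)^\delta\Ch_Z(v)$ for $\gamma\in GL_{e+1}$.
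\item Assume that the closure of $H=(h=0)$ meets the closure of $Z$ properly, with no component at infinity. Then, up to a constant, $\Ch_{Z\sqcap H}(v_0,\dots,v_{e-1})=\Ch_Z(v_0,h,v_1,\dots,v_{e-1})$.
\item Call linear forms $u=(u_1,\dots,u_e)$ {\it admissible} if $c(u):=\Ch_Z(1,u_1,\dots,u_e)$ is nonzero. This means that they have no common zero on the part of the closure of $Z$ at infinity. Then $u:\supp Z\to\A^e$ is finite, and for every point $z\in\A^e$ over an algebraically closed field
$$
\Ch_Z(v,u_1-z_1,\dots,u_e-z_e)=c(u)\prod_{\sigma=1}^\delta v(q_\sigma),
$$
where the $q_\sigma$ are the points of $Z$ over $z$, with multiplicities. If $Z$ is a variety and $z$ is the geometric generic point, the multiplicities are the local lengths of the fiber.
\end{enumerate}
We call the $q_\sigma$ the {\it sheets} of $Z$ over $z$. If $z$, $c(u)^{-1}$ and the coefficients of $u$ lie in a $K$-algebra, then the coordinates of the sheets are integral over it. The factorization determines the sheets up to order, so their formation commutes with specialization.
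\end{say}

For a domain $A$ let $A^+$ be its integral closure in an algebraic closure of its fraction field. Every homomorphism of domains $A\to B$ extends to $A^+\to B^+$. We need the theorem of Hochster and Huneke \cite{HH92}: {\it if $A$ is an excellent regular domain of characteristic $p$, then $A^+$ is faithfully flat over $A$.}

\begin{defn}\label{sheet.def}
A {\it flag} is a sequence $u=(u_1,u_2,\dots)$ of linear forms. It is {\it admissible} for a cycle $Z$ if $(u_1,\dots,u_e)$ is admissible for $Z^e$ for every $e$. Let $x=(x_1,\dots,x_n)\in\A^n(R)$ be the tautological point, and let $q_{e,\sigma}\in\A^n(R^+)$ be the sheets of $Z^e$ over $(u_1(x),\dots,u_e(x))$. The {\it ideal of sheets} is
$$
\fa(Z,u)=\prod_e\prod_\sigma\,(x-q_{e,\sigma})\subset R^+,
$$
where $(x-q)$ is the ideal generated by the coordinates of $x-q$. If $u$ has coefficients in a field $K'\supset K$, we get an ideal of $(K'\otimes R)^+$.

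We say that $Z$ {\it controls} an ideal $J\subset R$ if $\fa(Z,u)\subset J\cdot(K'\otimes R)^+$ for every $K'$ and every admissible flag $u$ over $K'$.
\end{defn}

\begin{lem}\label{base.lem}
A variety $X\subset\A^n$ controls $I(X)$.
\end{lem}

Proof. Extending $K$, we may assume that $K'=K$. Set $e=\dim X$ and $B=K[u_1,\dots,u_e]$, and write $R=B[y]$ with further linear coordinates $y$. The sheets $q_\sigma$ have coordinates in $B^+$, and $(x-q_\sigma)=(y-y(q_\sigma))$.

Let $L$ be the fraction field of $B^+$. Then $K[X]\otimes_BL$ is a product of local Artin algebras whose lengths are the multiplicities of the sheets. Hence $\prod_\sigma(y-y(q_\sigma))$ maps to zero in it. The $B$-module $K[X]$ embeds into a free module and $B^+$ is flat over $B$. So
$$
B^+[y]/I(X)B^+[y]=K[X]\otimes_BB^+\longrightarrow K[X]\otimes_BL
$$
is injective.\qed

\begin{lem}\label{cut.lem}
Let $Z$ be a cycle in $\A^n$ whose components are cones with vertex $0$, and assume that $Z$ controls $J$. Let $\ell$ be a nonzero linear form. For $\eta\in\{0,1\}$ set $H_\eta=(\ell=\eta)$ and $R_\eta=R/(\ell-\eta)$. If a flag $u$ over $K'$ is admissible for $Z\sqcap H_0$, then it is admissible for $Z\sqcap H_\eta$, and
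$$
\fa(Z\sqcap H_\eta,u)\subset J\cdot(K'\otimes R_\eta)^+.
$$
Here the ideal of sheets is formed with the tautological point $\bar x$ of $H_\eta$. In particular, $Z\sqcap H_0$ controls $JR_0$.
\end{lem}

Proof. Write $Z=Z'+Z''$, where $Z'$ consists of the components contained in $H_0$. Let $\epsilon$ be a variable and consider the flag
$$
u^\epsilon=(\ell+\epsilon u_1,\ u_1+\epsilon u_2,\ u_2+\epsilon u_3,\ \dots).
$$
On $H_0$ its first $e$ members span the same space over $K'(\epsilon)$ as $u_1,\dots,u_e$. So it is admissible for $Z'$. Since the components of $Z''$ are cones not contained in $H_0$, (\ref{chow.say}.2) applies to $Z''$ and $H_\eta$. It shows that $u^0=(\ell,u_1,u_2,\dots)$ is admissible for $Z''$, and that $u$ is admissible for $Z''\sqcap H_\eta$. Thus the constants $c(u^\epsilon)$ of $Z''$ are units in $O=K'[\epsilon]_{(\epsilon)}$.

Set $C=(O\otimes R_\eta)^+$, so that $C[1/\epsilon]=(K'(\epsilon)\otimes R_\eta)^+$. Apply the hypothesis to $u^\epsilon$ and specialize $x$ to $\bar x$. We obtain
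$$
\fa'\fa''\subset J\cdot C[1/\epsilon],
$$
where $\fa'$ and $\fa''$ are the products of the ideals $(\bar x-q)$ over the sheets $q$ of $Z'$ and $Z''$ for $u^\epsilon$. The sheets of $Z''$ have coordinates in $C$. If $\eta=0$, then $\fa'=\fa(Z',u)$ by (\ref{chow.say}.1). If $\eta=1$, then $\fa'=(1)$, because $\ell(\bar x-q)=1$ for every sheet $q$ of $Z'$. In both cases $\fa'\fa''$ is generated by elements of $C$, and we regard it as an ideal of $C$.

The ring $C/JC$ is flat over $O\otimes(R_\eta/JR_\eta)$, so $\epsilon$ is not a zero divisor in it. Hence $\fa'\fa''\subset JC$. Now apply a homomorphism $C\to(K'\otimes R_\eta)^+$ that extends $\epsilon\mapsto0$. By (\ref{chow.say}.2) the sheets of $Z''$ for $u^\epsilon$ specialize to the sheets of $Z''\sqcap H_\eta$ for $u$.\qed

\begin{prop}\label{sheet.prop}
Let $X\subset\A^n\times\A^r$ be a variety such that $\dim V(J_X)\leq d$. Then, for $u=(u_1,\dots,u_d)$ in a dense open set of $d$-tuples of linear forms on $\A^n$,
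$$
\fa(W_X,u)\subset J_XR^+.
$$
\end{prop}

Proof. Let $\hat X$ be the cone over the projective closure of $X$, with homogenizing coordinate $x_0$. Apply (\ref{base.lem}) to $\hat X$, and then apply (\ref{cut.lem}) with $\eta=0$ to $\ell_1,\dots,\ell_r$ in turn. This shows that $W_{\hat X}$ controls $J_{\hat X}\subset K[x_0,x]$. Setting $x_0=1$ turns $W_{\hat X}$ into $W_X$ and $J_{\hat X}$ into $J_X$. A general flag of linear forms in $x$ is admissible for $W_{\hat X}\sqcap(x_0=0)$. So we conclude by (\ref{cut.lem}) with $\ell=x_0$ and $\eta=1$. Only the first $d$ members of the flag enter into $\fa(W_X,u)$.\qed

\begin{rem}\label{byproduct.rem}
Write $W_X=\sum b_jW_j$. Then $I(W_j)\subset(x-q)$ for each of the $b_j\deg W_j$ sheets $q$ of $b_jW_j$. By faithful flatness, $\prod_jI(W_j)^{b_j\deg W_j}\subset J_X$. So in the case $k=1$ of (\ref{trade.thm}) one can have $\sum a_j\leq D$ and weight at most $D^2$. Homogenizing as in \cite[6.2]{Kol99} then gives the Nullstellensatz for arbitrary ideals with degree bound $D$. Sharp bounds of the latter kind, for equations on an arbitrary variety, are due to \cite{Jel05,DKS13}. The rest of the work is needed to bring the weight below $D^2$.
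\end{rem}

\section{Generic polynomial maps}

We shall project a cycle onto a hypersurface, find subvarieties of the hypersurface, and lift them back. This requires control of every fiber of the projection, so we first apply a Veronese embedding.

\begin{notation}\label{ver.not}
Set $b=d+1$ and let $\iota:\A^n\to\A^{n'}$ be given by all monomials of degrees $1,\dots,b$. Linear forms on $\A^{n'}$ correspond to polynomials of degree at most $b$ on $\A^n$ without constant term. We have $\deg\iota(V)=b^{\dim V}\deg V$ for every variety $V$, and $|\iota(q)-\iota(q')|=|q-q'|$ for $q,q'\in\OO^n$.
\end{notation}

The first part of the next lemma is the familiar bound for generic projections, cf.\ \cite{Mat73}. In the second part it is essential that the exponent does not depend on the singularities of $Y$.

\begin{lem}\label{gen.lem}
Let $1\leq e\leq d$ and let $Y\subset\iota(\A^n)$ be a closed set of pure dimension $e$, defined over $K_0\subset K$. Let $\pi=(u_0,\dots,u_e)$ be linear forms on $\A^{n'}$ that are generic over $K_0$. Then the following hold.
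\begin{enumerate}
\item Every fiber of $\pi:Y\to\A^{e+1}$ has at most $e+1$ points.
\item Let $F$ be a valued field and $\Omega\supset K$ a subfield on which the valuation is trivial. If $\xi\in Y(\Omega)$, $q\in Y(F)$ and $|q-\xi|<1$, then $|q-\xi|^b\leq|\pi(q)-\pi(\xi)|$.
\item Let $V'\subset\pi(Y)$ be a variety. The degrees of the varieties $V\subset Y$ with $\pi(V)=V'$ add up to at most $(e+1)b^e\deg V'$.
\end{enumerate}
\end{lem}

Proof. In (1) and (2) we view $Y$ as a subset of $\A^n$ and $\pi$ as a polynomial map.

Any $e+2$ distinct points impose independent conditions on polynomials of degree at most $b$. If they lie on $Y$ and have the same image, then the coefficients of $\pi$ satisfy $(e+1)^2$ independent linear equations over a field of transcendence degree at most $e(e+2)$ over $K_0$. This contradicts (\ref{gen.say}) and proves (1).

Assume that (2) fails. Let $\lambda$ be a coordinate of $q-\xi$ of maximal absolute value and set $w=(q-\xi)/\lambda$. Expanding at $\xi$ we get
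$$
\pi(q)-\pi(\xi)=\sum_{j=1}^b\lambda^j\pi_j(w),
$$
where $\pi_j$ is an $(e+1)$-tuple of forms of degree $j$. Let $M_j$ be the number of its coefficients, and let $L_j\subset\Omega$ be generated over $K_0(\xi)$ by the coefficients of $\pi_1,\dots,\pi_j$. The sum has absolute value less than $|\lambda|^b$, so for $1\leq j\leq b$
$$
\Bigl|\pi_j(w)+\sum_{i<j}\lambda^{i-j}\pi_i(w)\Bigr|<1.
$$
Both $w$ and $\sum_{i<j}\lambda^{i-j}\pi_i(w)$ have coordinates in $\OO\cap L_{j-1}(q)$. The field $L_{j-1}(q)$ has transcendence degree at most $e$ over $L_{j-1}$ and its valuation is nontrivial. Hence its residue field has transcendence degree at most $e-1$ over $L_{j-1}$. Since $|w|=1$, the last inequality gives $e+1$ independent affine linear equations for the coefficients of $\pi_j$ over this residue field. Therefore $\trdeg_{L_{j-1}}L_j\leq M_j-2$, and
$$
\trdeg_{K_0}L_b\leq e+\sum_jM_j-2b<\sum_jM_j.
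$$
But $L_b$ contains the $\sum_jM_j$ coefficients of $\pi$. This contradiction proves (2).

The forms $u_1,\dots,u_e$ are admissible for $Y$. So $\pi$ is finite on $Y$, and in (3) we have $\deg V=[K(V):K(V')]\deg V'$. Let $z\in V'$ be a general closed point. The fibers over $z$ of the different $V$ are disjoint, they consist of smooth points of $V$, and they have length $[K(V):K(V')]$. Let $\xi$ be a point of such a fiber and $\mathfrak m$ the maximal ideal of $\OO_{V,\xi}$. By (2) and the valuative criterion, $\mathfrak m^b$ is integral over the ideal $(\pi-z)$. In a regular local ring the colength of an $\mathfrak m$-primary ideal is at most its multiplicity, which here is at most $b^{\dim V}\leq b^e$. Now (3) follows from (1).\qed

\section{Clusters of sheets}

The first lemma extracts an approximate root of a polynomial. The ideal $\fh$ is a Frobenius root in the sense of \cite{BMS08}, and the two inequalities are analogous to those in Demailly's approximation theorem \cite{Dem92}.

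\begin{lem}\label{root.lem}
Let $0\neq g\in K[z_1,\dots,z_N]$ have degree at most $\delta$, and let $a\geq1$. There are a rational number $\theta>0$ and a nonzero ideal $\fh$, generated in degrees at most $(2N+1)\delta/a$, such that for every valued field, every $z\in\OO^N$ and every radius $r$,
$$
|g(z)|\ \leq\ |\fh(z)|^\theta\ \leq\ r^{-a/2}\|g\|_{z,r}.
$$
\end{lem}

Proof. Choose a power $Q\geq a$ of $p$, and set $M=\lceil2NQ/a\rceil$ and $\theta=Q/M$. Write
$$
g^M=\sum_\alpha h_\alpha^Qz^\alpha,\qquad\alpha\in\{0,\dots,Q-1\}^N,
$$
and let $\fh$ be generated by the $h_\alpha$. Their degrees are at most $M\delta/Q\leq(2N+1)\delta/a$, and the first inequality is clear. For $\gamma\in\{0,\dots,Q-1\}^N$ we have
$$
\partial^{[\gamma]}(g^M)=\sum_{\alpha\geq\gamma}\binom\alpha\gamma h_\alpha^Qz^{\alpha-\gamma}.
$$
This system is triangular, so every $h_\alpha^Q$ lies in the ideal generated by these derivatives. Hence $|\fh(z)|^Q\leq r^{-NQ}\|g\|_{z,r}^M$. Finally, $N\theta\leq a/2$.\qed

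\medskip

The next bound is due to Ein and Lazarsfeld \cite{EL99}. They work over $\mathbb C$, so we recall the proof.

\begin{lem}\label{EL.lem}
Let $0\neq\fh\subset K[z_1,\dots,z_N]$ be generated in degrees at most $\kappa$. Let $\sum r_iE_i$ be the divisor defined by $\fh$ on its normalized blow-up, and let $V_i'\subset\A^N$ be the image of $E_i$. Then
\begin{enumerate}
\item $\sum_ir_i\deg V'_i\leq\kappa^N$.
\item If $\theta>0$ is rational and a polynomial $f$ has order at least $\theta r_i$ along every $E_i$, then $|f(z)|\leq|\fh(z)|^\theta$ for every valued field and every $z\in\OO^N$.
\end{enumerate}
\end{lem}

Proof. We may assume that $\kappa$ is a positive integer. Homogenize the generators to degree $\kappa$ and take the normalized blow-up of $\PP^N$. Let $E$ be the divisor defined by the generators and $H$ the pull-back of a hyperplane. Then $L=\kappa H-E$ is base point free and relatively ample, so
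$$
\kappa^N\geq(\kappa H)^N-L^N=\sum_{j=0}^{N-1}E\cdot(\kappa H)^j\cdot L^{N-1-j}.
$$
Every component of $E$ contributes nonnegatively to every term, and $E_i\cdot H^j\cdot L^{N-1-j}\geq\deg V_i'$ for $j=\dim V'_i$. This gives (1). In (2) write $\theta=Q/M$. The assumption says that $f^M$ is integral over $\fh^Q$.\qed

\medskip

Applied to the equation of a projection of a cycle, these lemmas locate the clusters of sheets in $\A^{e+1}$. We need to estimate functions on the cycle itself, and these do not descend to $\A^{e+1}$. We therefore apply (\ref{EL.lem}.2) to their characteristic polynomials. This is the key step of the paper.

\begin{prop}\label{cluster.prop}
Let $W$ be a cycle in $\iota(\A^n)\subset\A^{n'}$ of pure dimension $e$ and degree $\delta$, where $1\leq e\leq d$, with components defined over $K_0$. Let $\pi=(u_0,\dots,u_e)$ be generic over $K_0$. For $z=(z_0,\dots,z_e)$ let $q_1,\dots,q_\delta$ be the sheets of $W$ over $(z_1,\dots,z_e)$, and set
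$$
g(z)=\prod_\sigma\bigl(u_0(q_\sigma)-z_0\bigr)=c(u)^{-1}\Ch_W(u_0-z_0,\dots,u_e-z_e).
$$
Then for every $a\geq1$ there is a product $\fp$ of ideals of subvarieties of $\supp W$ such that
\begin{enumerate}
\item $\wt\fp\leq C_d\,(\delta/a)^{e+1}$, and
\item for every $\beta\in\fp$, every valued field, every $z\in\OO^{e+1}$ and every radius $r$,
$$
\prod_\sigma\max\bigl\{|u_0(q_\sigma)-z_0|,\,|\beta(q_\sigma)|\bigr\}\leq r^{-a/2}\|g\|_{z,r}.
$$
\end{enumerate}
\end{prop}

Proof. The polynomial $g$ is an equation of $\pi_*W$ and has degree $\delta$. Take $\fh$ and $\theta$ from (\ref{root.lem}), with $N=e+1$, and take $E_i,r_i,V_i'$ from (\ref{EL.lem}). Then $V_i'\subset V(\fh)\subset V(g)=\pi(\supp W)$. Set
$$
\fp=\prod_i\ \prod_{V}I(V)^{br_i},
$$
where $V$ runs through the subvarieties of $\supp W$ with $\pi(V)=V_i'$. By (\ref{gen.lem}.3) and (\ref{EL.lem}.1),
$$
\wt\fp\leq(e+1)b^{e+1}\bigl((2e+3)\delta/a\bigr)^{e+1},
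$$
which proves (1).

Fix $\beta\in\fp$, let $T$ be a variable and set
$$
G(z,T)=\prod_\sigma\bigl(u_0(q_\sigma)-z_0+T\beta(q_\sigma)\bigr).
$$
Up to sign, this is the product of the characteristic polynomials of $u_0+T\beta$ on the components of $W$ over $K(z_1,\dots,z_e)$, taken with their multiplicities. Since $\supp W\to\A^e$ is finite, $G\in K[z,T]$. Let $\|G(z)\|$ be the maximal absolute value of its coefficients as a polynomial in $T$. By Gauss's lemma, $\|G(z)\|$ is the left hand side of (2). In view of (\ref{root.lem}) it is enough to prove that
$$
\|G(z)\|\leq|\fh(z)|^\theta.\eqno(*)
$$

By (\ref{EL.lem}.2) we need to check $(*)$ only for the valuations given by the $E_i$. Let $\Omega$ be an algebraic closure of $K(E_i)$. Embed the local ring of $E_i$ into $\Omega[[\tau]]$ as a $K$-algebra, sending a uniformizer to $\tau$, and let $F$ be an algebraic closure of $\Omega((\tau))$. We get a point $z\in\Omega[[\tau]]^{e+1}$ with $|\fh(z)|=|\tau|^{r_i}$. Its constant term $\bar z\in\Omega^{e+1}$ is a generic point of $V_i'$.

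Set $\rho_\sigma=|u_0(q_\sigma)-z_0|=|\pi(q_\sigma)-z|$. We claim that
$$
|\beta(q_\sigma)|\leq\max\{\rho_\sigma,|\tau|^{r_i}\}.
$$
This is clear if $\rho_\sigma=1$. Otherwise the reduction $\xi\in(\supp W)(\Omega)$ of $q_\sigma$ satisfies $\pi(\xi)=\bar z$. So $\xi$ is a generic point of a variety $V$ with $\pi(V)=V_i'$, and $\beta\in I(V)^{br_i}$. By (\ref{gen.lem}.2),
$$
|\beta(q_\sigma)|\leq|q_\sigma-\xi|^{br_i}\leq|\pi(q_\sigma)-\bar z|^{r_i}\leq\max\{\rho_\sigma,|\tau|\}^{r_i},
$$
and the claim follows.

Since the residue field is infinite, we can choose $c$ with $|c|\leq|\tau|^{r_i}$ such that $|u_0(q_\sigma)-z_0-c|=\max\{\rho_\sigma,|\tau|^{r_i}\}$ for every $\sigma$. Set $z'=(z_0+c,z_1,\dots,z_e)$. Then $|\fh(z')|\leq|\tau|^{r_i}=|\fh(z)|$, so
$$
\|G(z)\|\leq|g(z')|\leq|\fh(z')|^\theta\leq|\fh(z)|^\theta.
$$
This proves $(*)$.\qed

\section{The algebraic B\'ezout theorem}

To pass from valuative estimates to containments of ideals, \cite{Kol99} uses the Brian\c con--Skoda theorem, at the cost of a factor $n$. We use a variant in which only the dimension of the fibers of a blow-up appears. It rests on the following theorem of Bhatt (\cite{Bha12}, see also \cite[Thm.~1.2]{Bha18}): {\it if $R$ is a regular Noetherian ring and $f:T\to\spec R$ is proper and surjective, then $R\to{\mathbf R}\Gamma(T,\OO_T)$ splits in the derived category of $R$-modules.} The idea of deducing Brian\c con--Skoda theorems from this splitting is taken from \cite{MMRS25}.

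\begin{lem}\label{BS.lem}
Let $R$ be a polynomial ring over $K$ and $f:T\to\spec R$ a proper surjective morphism whose fibers have dimension less than $s$. If $\fb,J\subset R$ are ideals and $\fb\OO_T\subset J\OO_T$, then $\fb^s\subset J$.
\end{lem}

Proof. Set ${\mathcal C}={\mathbf L}f^*(R/J)$. By the splitting and the projection formula, $R/J$ is a direct summand of the hypercohomology group $H^0(T,{\mathcal C})$. Coherent cohomology on $T$ vanishes in degrees $\geq s$. So this group has a filtration whose $s$ graded pieces are subquotients of $H^i(T,{\mathcal H}^{-i}({\mathcal C}))$ for $0\leq i<s$. The sheaves ${\mathcal H}^{-i}({\mathcal C})$ are killed by $J\OO_T$, hence by $\fb$. Thus $\fb^s$ kills $R/J$.\qed

\begin{say}[Proof of (\ref{trade.thm})]
By (\ref{red.say}) we may assume that $J=J_X$ for a variety $X\subset\A^n\times\A^r$ of degree $D$. The cases $J=(0)$ and $J=(1)$ are trivial, so we may also assume that $0\leq d=\dim V(J)<n$.

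\medskip
{\it Step 1. The Veronese embedding.}
Replace $X$ by its image under $\iota\times{\rm id}$ in $\A^{n'}\times\A^r$. This replaces $J$ by its preimage in $K[\A^{n'}]$. It replaces $W_X$ by $\iota_*W_X$, since $W_X$ depends only on the variety $X$ and the functions $\ell_i$ on it. Subvarieties do not lose degree under $\iota$, so it is enough to find the required product for the new ideal.

From now on $R=K[\A^{n'}]$, and $J$ and $W$ denote the new ideal and the new cycle. Set $\delta_e=\deg W^e$. Then $\supp W\subset V(J)\subset\iota(\A^n)$ and
$$
\textstyle\sum_e\delta_e\leq b^dD.
$$
Let $K_0\subset K$ be an algebraically closed subfield of finite transcendence degree over which the components of $W$ and the open set of (\ref{sheet.prop}) are defined.

\medskip
{\it Step 2. The projections.}
Set $s=2d+1$. Then $n'=\binom{n+b}{b}-1\geq s$. Choose a linear map $\phi:\A^{n'}\to\A^s$ that is generic over $K_0$, and write the coordinates on $\A^{n'}$ as $x=(x',y)$ with $x'=\phi(x)$. The directions of the secants of $\supp W$ lie in a closed subset of $\PP^{n'-1}$ of dimension at most $2d$, which is disjoint from $\PP(\ker\phi)$. Reducing a secant direction modulo the maximal ideal of $\OO$, we see that
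$$
|q-q'|=|\phi(q)-\phi(q')|\qtq{for all}q,q'\in(\supp W)(F)\eqno(1)
$$
and every valued field $F$. (This is the usual bi-Lipschitz projection, cf.\ \cite{BFJ21}.)

Let $K_1$ be generated over $K_0$ by the coefficients of $\phi$. Choose $s+1$ tuples
$$
u^{(i)}=(u^{(i)}_0,\dots,u^{(i)}_d),\qquad i=0,\dots,s,
$$
of linear forms on $\A^s$ that are jointly generic over $K_1$. We also regard them as forms on $\A^{n'}$. Since $d+1\leq s$, each single tuple is then generic over $K_0$. Hence
$$
\fa_i:=\fa\bigl(W,(u^{(i)}_1,\dots,u^{(i)}_d)\bigr)\subset JR^+\eqno(2)
$$
by (\ref{sheet.prop}). For $e\geq1$ and $1\leq a\leq\delta_e$ let $\fp_{i,e,a}$ be the product given by (\ref{cluster.prop}) for $W^e$ and $\pi=(u^{(i)}_0,\dots,u^{(i)}_e)$.

\medskip
{\it Step 3. The product of primes.}
Write $W^e=\sum_jb_{e,j}W_{e,j}$. Set $\alpha_0=\delta_0$ and $\alpha_e=\lceil\delta_e/k\rceil$ for $e\geq1$. Define $\fP=\fP'\fP''$, where
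$$
\fP'=\prod_{e,j}I(W_{e,j})^{\min\{\alpha_e,\ b_{e,j}\deg W_{e,j}\}},
\qquad
\fP''=\prod_{i=0}^s\ \prod_{e=1}^d\ \prod_{\alpha_e<a\leq\delta_e}\fp_{i,e,a}^2.
$$
All the primes occurring here contain $J$. The exponents of $\fP'$ add up to at most $\sum\delta_e\leq C_dD$, and
$$
\wt\fP'\leq\delta_0+\sum_{e\geq1}\alpha_e\delta_e\leq C_d(D^2/k+D).
$$
If $e\geq1$ and $\delta_e>0$, then $\sum_{a>\alpha_e}(\delta_e/a)^{e+1}\leq\delta_e^{e+1}/\alpha_e^e\leq\delta_ek^e$. So the weight of $\fP''$, and hence also the sum of its exponents, is at most $C_dDk^d$. Therefore $\fP^s$ satisfies (\ref{trade.thm}.2--3). It remains to prove that $\fP^s\subset J$.

\medskip
{\it Step 4. The valuative estimate.}
The sheets that occur in the $\fa_i$ have coordinates integral over $K[x']$. Let $R_1\subset R^+$ be the finite $K[x']$-algebra that they generate. Let $F$ be an algebraic closure of its fraction field, with any valuation such that $R_1\subset\OO$.

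\medskip
{\it Claim. There is an $i$ such that the following holds for every $e\geq1$. Order the sheets $q_1,\dots,q_{\delta_e}$ of $W^e$ occurring in $\fa_i$ so that $\rho_\sigma:=|x'-\phi(q_\sigma)|$ is nondecreasing. Then $|\beta(q_a)|\leq\rho_a$ for every $a$ and every $\beta\in\fp_{i,e,a}^2$.}
\medskip

To choose $i$, let $u_0,\dots,u_d$ be variable linear forms on $\A^s$ and expand
$$
\Ch_{W^e}\bigl(u_0-u_0(x')-c,\ u_1-u_1(x'),\dots,u_e-u_e(x')\bigr)=\sum_j\Phi_{e,j}(u)\,c^j.
$$
The $\Phi_{e,j}$ are polynomials in the coefficients of $u$, with coefficients in $K_1[x']$. Let $\|\Phi_{e,j}\|$ be the maximal absolute value of the latter. The residue field $L$ of $K_1(x')$ has transcendence degree at most $s$ over $K_1$. If $|\Phi_{e,j}(u^{(i)})|<\|\Phi_{e,j}\|$ for some $e,j$, then the coefficients of $u^{(i)}$ satisfy a nontrivial equation over $L$. By (\ref{gen.say}) this cannot happen for all $s+1$ values of $i$. So we can fix $i$ such that, for $u=u^{(i)}$,
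$$
|\Phi_{e,j}(u)|=\|\Phi_{e,j}\|\qtq{for all}e,j.
$$

Fix $e$ and $a$, let $\pi$ and $g$ be as in (\ref{cluster.prop}), and set $r=\rho_a$. This is a radius, since $\phi(\supp W)\neq\A^s$. Any vector $w\in\OO^{e+1}$ with $|w|\leq r$ is carried to a vector $(c,0,\dots,0)$ with $|c|\leq r$ by some $\gamma\in GL_{e+1}(\OO)$. By (\ref{chow.say}.1),
$$
|g(\pi(x')+w)|=\Bigl|\sum_j\Phi_{e,j}(\gamma u)c^j\Bigr|\leq\max_j\|\Phi_{e,j}\|r^j=\max_j|\Phi_{e,j}(u)|r^j.
$$
The right hand side is the maximum of $|g|$ over the points
$$
z=(u_0(x')+c,u_1(x'),\dots,u_e(x')),\qquad|c|\leq r.
$$
Choose $c$ such that $|u_0(q_\sigma)-z_0|=\max\{|u_0(q_\sigma)-u_0(x')|,r\}$ for every $\sigma$. The maximum is attained at this $z$, and so
$$
\|g\|_{z,r}=|g(z)|=\prod_\sigma|u_0(q_\sigma)-z_0|\neq0.
$$
Moreover $|u_0(q_\sigma)-z_0|=r$ for $\sigma\leq a$. Dividing (\ref{cluster.prop}.2) by $|g(z)|$ we get
$$
\prod_{\sigma\leq a}\max\{1,|\beta(q_\sigma)|/r\}\leq r^{-a/2}\qtq{for}\beta\in\fp_{i,e,a}.
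$$
By (1), $|\beta(q_\sigma)-\beta(q_a)|\leq|q_\sigma-q_a|\leq r$ for $\sigma\leq a$. So the $a$ factors on the left are equal, and $|\beta(q_a)|\leq r^{1/2}$. This proves the claim.

\medskip
{\it Step 5. The containment.}
Consider the finitely many nonzero ideals
$$
\bigl(x'-\phi(q),\ \beta(q)\bigr)\subset R_1,
$$
where $q$ runs through the sheets occurring in the $\fa_i$ and $\beta$ runs through finite sets of generators of the $\fp_{i,e,a}^2$. Let $T\to\spec R_1$ be the blow-up of their product. It is birational and $\dim R_1=s$, so its fibers have dimension less than $s$.

Let $t\in T$. Choose a valuation ring of $F$ that dominates $\OO_{T,t}$, and take $i$ and the orderings from the claim. (Order the sheets of $W^0$ arbitrarily.) Let $\beta$ be one of the chosen generators of $\fp^2_{i,e,a}$. The ideal $(x'-\phi(q_a),\beta(q_a))\OO_{T,t}$ is principal, so it is generated by any of its elements of maximal absolute value. By the claim, a coordinate of $x'-\phi(q_a)$ is such an element. Since $\beta\equiv\beta(q_a)$ modulo $(x-q_a)$, we conclude that
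$$
\fp_{i,e,a}^2\subset(x-q_a)\,\OO_{T,t}[y].
$$
Thus $\fP''$ is contained in the product of the ideals $(x-q_a)$ over all $e$ and all $a>\alpha_e$. Among the first $\alpha_e$ sheets of $W^e$, at most $\min\{\alpha_e,b_{e,j}\deg W_{e,j}\}$ come from $W_{e,j}$, and $I(W_{e,j})\subset(x-q)$ for each of them. So $\fP'$ is contained in the product of the remaining factors of $\fa_i$. Viewing $\fa_i$ as an ideal of $R_1[y]$, we obtain
$$
\fP\subset\fa_i\,\OO_{T,t}[y].\eqno(3)
$$

By (2) there is a finite extension $R_1[y]\subset R_2\subset R^+$ such that $\fa_i\subset JR_2$ for every $i$. Set $T'=T\times_{\spec R_1}\spec R_2$. Then $T'\to\spec R$ is proper and surjective, with fibers of dimension less than $s$. By (3), $\fP\OO_{T'}\subset J\OO_{T'}$. Hence $\fP^s\subset J$ by (\ref{BS.lem}).

None of the constants depends on $p$. So the proof is complete by (\ref{field.say}).\qed
\end{say}

Taking $k=D^{1/(d+1)}$ gives the upper bound in (\ref{main.thm}).

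\section{Optimality}

The examples have many points at which $J$ is far from radical. The main task is to make sure that these points cannot be covered cheaply by positive dimensional subvarieties of $V(J)$. For general complete intersections, strong lower bounds on the degrees of curves are proved in \cite{CCZ24}. Our complete intersections are special, but we need the bound only up to a constant, and a parameter count suffices.

For a variety $V\subset\A^\nu$ let $h_V(j)$ be the dimension of the space of restrictions to $V$ of polynomials of degree at most $j$.

\begin{lem}\label{curve.lem}
Let $\nu\geq2$. Let $f$ be a polynomial of degree at most $\mu$ on $\A^\nu$ whose $M=\binom{\mu+\nu}\nu$ coefficients have transcendence degree at least $M-1$ over a finitely generated field $K_1\subset K$. Let $\Gamma\subset(f=0)$ be an irreducible curve.
\begin{enumerate}
\item If $\Gamma$ is a component of the zero set of $I(\Gamma)_{\leq\rho}$, then $\mu<2\nu\rho$.
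\item $\deg\Gamma>\mu/(2\nu)$.
\end{enumerate}
\end{lem}

Proof. Let $L$ be generated by $K_1$ and the field of definition of $\Gamma$, and set $\tau=\trdeg_{K_1}L$. The polynomial $f$ lies in a linear subspace of codimension $h_\Gamma(\mu)$ that is defined over $L$. So $\tau\geq h_\Gamma(\mu)-1$.

Set $M'=\binom{\rho+\nu}\nu$ and choose $\nu-1$ linear combinations, with coefficients algebraically independent over $L$, of an $L$-rational basis of $I(\Gamma)_{\leq\rho}$. Then $\Gamma$ is a component of their zero set, so $L$ is algebraic over the field generated by $K_1$ and the coefficients of these polynomials. Hence
$$
\tau+(\nu-1)\bigl(M'-h_\Gamma(\rho)\bigr)\leq(\nu-1)M'.
$$
Together the two inequalities give $h_\Gamma(\mu)-1\leq(\nu-1)h_\Gamma(\rho)$.

Since $K[\Gamma]$ is a domain, $h_\Gamma(i+j)\geq h_\Gamma(i)+h_\Gamma(j)-1$. Also $h_\Gamma(\rho)\geq2$. If $\mu\geq2\nu\rho$, then $h_\Gamma(\mu)-1\geq2\nu(h_\Gamma(\rho)-1)\geq\nu h_\Gamma(\rho)$, a contradiction. This proves (1). For (2) take $\rho=\deg\Gamma$.\qed

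\begin{say}[The construction]\label{constr.say}
Fix $d,k,\mu$ as in (\ref{lower.thm}). Let $x=(x_1,\dots,x_{d+1})$ and let $t$ be one more variable. Choose polynomials $\varphi_0(x),\dots,\varphi_d(x)$ of degree $k$ and $P(x,t)$ of degree $\mu$, jointly generic over the prime field. Set
$$
Q=\varphi_0+t\varphi_1+\dots+t^d\varphi_d,\qquad\tilde Y=(P=Q=0)\subset\A^{d+2}.
$$
Both $Q$ and $P$ are generic members of linear systems that contain $1$, $t$ and the $x_i$. By Bertini's theorem $\tilde Y$ is a variety of dimension $d$. The coefficient of $t^\mu$ in $P$ is nonzero, so $\tilde Y$ is finite over its image $Y\subset\A^{d+1}$. The set
$$
\Sigma=(\varphi_0=\dots=\varphi_d=0)
$$
consists of $k^{d+1}$ points. Over each $\xi\in\Sigma$ there are $\mu$ distinct points of $\tilde Y$, given by the roots of $P(\xi,t)$.

Let $X\subset\A^{d+3}$, with coordinates $(x,z,w)$, be the image of the finite map
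$$
\tilde Y\times\A^1\to\A^{d+3},\qquad(x,t,w)\mapsto(x,wt,w),
$$
and let $H=(w=0)$. As a set, $X\cap H=Y\times\{(0,0)\}$. The variety $X$ is a component of the zero set of $w^\mu P(x,z/w)$ and $w^dQ(x,z/w)$. These polynomials have degrees at most $2\mu$ and $k+d$. Thus $\deg X\leq2\mu(k+d)$.
\end{say}

\begin{lem}\label{bigdeg.lem}
Every positive dimensional subvariety of $Y$ has degree at least
$$
\frac{\mu k}{32\,d(d+1)(d+2)}.
$$
\end{lem}

Proof. First let $S\subset(Q=0)$ be an irreducible surface. For a suitable $c\in K$, the set $S\cap(t=c)$ contains an irreducible curve of degree at most $\deg S$. (If $t$ is constant on $S$, take a component of a hyperplane section.) This curve lies in $(Q(x,c)=0)\subset\A^{d+1}$. Over the field generated by the coefficients of $\varphi_1,\dots,\varphi_d$, the coefficients of $\varphi_0$ can be recovered from those of $Q(x,c)$ and from $c$. So (\ref{curve.lem}.2) applies to $Q(x,c)$, and
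$$
\deg S\geq\sigma:=\lceil k/(2d+2)\rceil.
$$

Next let $\Gamma\subset\tilde Y$ be an irreducible curve and set $\rho=\lfloor\mu/(2d+4)\rfloor$. Then $\rho\geq k+d=\deg Q$. By (\ref{curve.lem}.1), applied to $P$, the zero set of $I(\Gamma)_{\leq\rho}$ contains an irreducible surface $S$. This surface lies in $(Q=0)$, and $h_S(\rho)\leq h_\Gamma(\rho)\leq\rho\deg\Gamma+1$. A general projection maps $S$ onto a surface of the same degree in $\A^3$. Since $\sigma-1\leq\rho/4$, we get
$$
h_S(\rho)\geq\binom{\rho+3}3-\binom{\rho+3-\sigma}3=\sum_{i=0}^{\sigma-1}\binom{\rho+2-i}2\geq\frac{\sigma\rho^2}4+1.
$$
Using $\rho\geq\mu/(4d+8)$ we conclude that
$$
\deg\Gamma\geq\frac{\sigma\rho}4\geq\frac{\mu k}{32(d+1)(d+2)}.
$$

Finally let $V\subset Y$ be a positive dimensional subvariety. Passing to a component of a linear section, we may assume that $V$ is a curve. Let $\Gamma\subset\tilde Y$ be an irreducible curve over $V$. The center of the projection $\A^{d+2}\to\A^{d+1}$ is not on the closure of $(P=0)$, so $\deg\Gamma=[K(\Gamma):K(V)]\deg V$. As $V\not\subset\Sigma$, the equation $Q=0$ is a nontrivial equation for $t$ over $K(V)$. Hence $[K(\Gamma):K(V)]\leq d$.\qed

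\begin{say}[Proof of (\ref{lower.thm})]
Take $X$ and $H$ from (\ref{constr.say}) and let $\xi\in\Sigma$. If $t_1,\dots,t_\mu$ are the roots of $P(\xi,t)$, then $X$ contains the $\mu$ distinct lines $(x=\xi,\ z=t_iw)$. Therefore $I(X)\subset\bigl(x-\xi,\prod_i(z-t_iw)\bigr)$, and
$$
J\subset(x-\xi,\ w,\ z^\mu).
$$

Assume that $P_j\supset J$ and $\prod_jP_j^{a_j}\subset J$. Every $P_j$ contains $z$. Localizing at $(\xi,0,0)$, we see that the exponents of the primes that vanish at this point add up to at least $\mu$.

Let $A$ be the sum of the exponents of the non-maximal $P_j$. If $A\geq\mu/2$, then by (\ref{bigdeg.lem})
$$
\sum_ja_j\deg P_j\geq\frac{\mu^2k}{64\,d(d+1)(d+2)}.
$$
If $A<\mu/2$, then the maximal ideal of each of the $k^{d+1}$ points $(\xi,0,0)$ occurs with exponent at least $\mu/2$. So $\sum_ja_j\geq\mu k^{d+1}/2$. By (\ref{field.say}) the result holds over every algebraically closed field.\qed
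\end{say}

\begin{say}[The exponent in (\ref{main.thm})]
Let $d\geq1$ and take $\mu=2(d+1)(d+2)k^d$ in (\ref{lower.thm}). Then $D=\deg X\leq C_dk^{d+1}$. Both alternatives give
$$
\sum_ja_j\deg P_j\geq C_d^{-1}k^{2d+1},
$$
and $\frac{2d+1}{d+1}=2-\frac1{d+1}$. Letting $k\to\infty$ shows that the exponent cannot be lowered. For $d=0$, the ideal of $D$ distinct points requires weight $D$. This completes the proof of (\ref{main.thm}).\qed
\end{say}

\end{document}
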